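\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}

\title{An Efron--Stein proof of the modified log-Sobolev inequalities\\ for measures with the stochastic covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermon \& Salez proved that every $k$-homogeneous measure on $\{0,1\}^n$ with the stochastic covering property is reversible for a local walk whose Poincar\'e and modified log-Sobolev constants are at least $\frac1{2k}$, and that the same holds with $\frac1n$ in the absence of homogeneity. We give a short direct proof, with the same constants. The walk is read off from a pair of neighboring samples of the measure, so that it is normalized for free, and both inequalities follow from one application of the Efron--Stein argument. No chain decomposition, recursive construction or estimate on jump rates is needed. The same argument yields their Poincar\'e, modified log-Sobolev and log-Sobolev bounds for arbitrary reversible generators, in a slightly stronger form.
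\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Functional inequalities}

Let $\pi$ be a fully supported probability measure on a finite set $\Omega$, with $|\Omega|\ge2$ to avoid trivialities. Let $Q$ be a Markov generator on $\Omega$ which is reversible, meaning that $\pi(x)Q(x,y)$ is symmetric in $(x,y)$. Its \emph{Dirichlet form} is the following sum over unordered pairs of distinct states:
\begin{equation}\label{dirichlet}
\cE(f,g)\ :=\ -\EE_\pi[fQg]\ =\ \sum_{\{x,y\}}\pi(x)Q(x,y)\,(f(x)-f(y))\,(g(x)-g(y)).
\end{equation}
Write $\ent_\pi(f):=\EE_\pi[f\log f]-\EE_\pi[f]\log\EE_\pi[f]$. The \emph{Poincar\'e}, \emph{modified log-Sobolev} and \emph{log-Sobolev} constants $\lambda(Q),\alpha(Q),\rho(Q)$ are the best constants in the inequalities
\[
\cE(f,f)\ge\lambda\,\Var_\pi(f),\qquad
\cE(f,\log f)\ge\alpha\,\ent_\pi(f),\qquad
\cE(\sqrt f,\sqrt f)\ge\rho\,\ent_\pi(f),
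\]
where $f$ ranges over positive functions. Applying Cauchy--Schwarz to $\int_v^u s^{-1/2}\,ds$ shows that $4(\sqrt u-\sqrt v)^2\le(u-v)(\log u-\log v)$, whence
\begin{equation}\label{hier}
\alpha(Q)\ \ge\ 4\rho(Q).
\end{equation}
Lower bounds on $\alpha(Q)$ imply both sub-Gaussian concentration and fast mixing. For instance, the chain started at $x$ is $\varepsilon$-close to $\pi$ in total variation by time $\frac1{\alpha(Q)}\big(\log\log\frac1{\pi(x)}+\log\frac1{2\varepsilon^2}\big)$. See \cite{BT,DSC} for background.

\subsection{The stochastic covering property}

From now on, $\pi$ is a probability measure on $\{0,1\}^n$ and $\Omega$ is its support. A \emph{pinning} of $\pi$ is a conditional law $\pi(\,\cdot\mid x_S=z)$, where $S\subseteq[n]$ may be empty and $\pi(x_S=z)>0$. For binary vectors, $z\triangleright z'$ means that $z$ is either equal to $z'$ or obtained from it by turning one $0$ into a $1$.

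Following Pemantle \& Peres \cite{PP}, we say that $\pi$ has the \emph{stochastic covering property} (\textbf{SCP}) if any two pinnings $\pi(\,\cdot\mid x_S=z)$ and $\pi(\,\cdot\mid x_S=z')$ with $z\triangleright z'$ admit a coupling $(Z,Z')$ such that
\[
Z'_{S^c}\ \triangleright\ Z_{S^c}\qquad\text{almost surely}.
\]
Examples include the strong Rayleigh measures of Borcea, Br\"and\'en \& Liggett \cite{BBL} (see \cite[Proposition 2.2]{PP}) and the uniform measure on the bases of a balanced matroid \cite{FM}.

\subsection{Results and earlier work}

The measure $\pi$ is \emph{$k$-homogeneous} if every $x\in\Omega$ has exactly $k$ ones. For $x,y\in\Omega$, we write $x\sim y$, and call $\{x,y\}$ an \emph{edge}, if $y$ is obtained from $x$ by changing one coordinate (a \emph{flip}) or by exchanging a $0$ and a $1$ (a \emph{swap}). We write $x\simeq y$ if $x\sim y$ or $x=y$. A \emph{flip-swap walk} for $\pi$ is a reversible generator that jumps only along edges. It is \emph{normalized} if $-Q(x,x)\le1$ for all $x\in\Omega$. Our purpose is to give a simple proof of the following result.

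\begin{theorem}[Hermon \& Salez {\cite[Theorem 2]{HS}}]\label{th:walk}
Every $k$-homogeneous measure with the \textbf{SCP} admits a normalized flip-swap walk $Q$ with
\[
\lambda(Q),\alpha(Q)\ \ge\ \frac1{2k}.
\]
For an arbitrary measure with the \textbf{SCP}, the same is true with $k:=\frac n2$.
\end{theorem}

The second theorem of Hermon \& Salez concerns a prescribed generator. Our argument gives it in the following form.

\begin{theorem}[Arbitrary generators]\label{th:any}
If $\pi$ has the \textbf{SCP} and $Q$ is reversible with respect to $\pi$, then
\[
\lambda(Q),\alpha(Q)\ \ge\ \min_{x\sim y}\big\{Q(x,y)+Q(y,x)\big\},\qquad
\rho(Q)\ \ge\ \min_{x\sim y}\sqrt{Q(x,y)Q(y,x)}.
\]
\end{theorem}

Set $\underline{\mathfrak m}:=\min_{x\sim y}Q(x,y)$ and $\overline{\mathfrak m}:=\min_{x\sim y}\max\{Q(x,y),Q(y,x)\}$. Together with \eqref{hier}, Theorem~\ref{th:any} gives
\[
\lambda(Q)\ge\max\{\overline{\mathfrak m},2\underline{\mathfrak m}\},\qquad
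\alpha(Q)\ge\max\{\overline{\mathfrak m},4\underline{\mathfrak m}\},\qquad
\rho(Q)\ge\underline{\mathfrak m},
\]
which is \cite[Theorem 3]{HS}. In particular, $\alpha(Q)\ge\frac1{2kn}$ for the Metropolis rates $\frac1{2kn}\min\{1,\frac{\pi(y)}{\pi(x)}\}$.

The proofs in \cite{HS} follow the decomposition method of Lu \& Yau \cite{LY}, Jerrum \& Son \cite{JS} and Jerrum, Son, Tetali \& Vigoda \cite{JSTV}. A chain is compared with its projection and restriction chains through a parameter measuring the quality of a coupling, and the known constants of two-state chains are fed into two separate inductions. For Theorem~\ref{th:walk}, the generator itself is built recursively, and its total jump rate has to be tracked. The resulting bound overshoots $2k$, which is repaired by averaging over the splitting coordinate at every stage. The later treatments that we know of \cite{ABY,Kat,AP} rely on this same construction.

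Our proof uses none of these devices. The Efron--Stein argument bounds the variance or the entropy of $f(X)$ by revealing $X$ in stages, and comparing $f(X)$ at each stage with any quantity that is blind to the information just revealed. The \textbf{SCP} supplies such a quantity within one move of $X$.
\begin{itemize}
\item When the $k$ ones of $X$ are revealed in random order, there is a sample $Y\simeq X$ of $\pi$ which is blind to the last one revealed. Since $X$ and $Y$ both have law $\pi$, they define a normalized walk, and there is no rate to estimate.
\item When the $n$ coordinates are revealed from left to right, there is a random edge through $X$ which is blind to the last coordinate revealed. Two ways of averaging $f$ over this edge give the non-homogeneous case of Theorem~\ref{th:walk} and Theorem~\ref{th:any}, respectively.
\end{itemize}

\begin{remark}[Origin of the ingredients]
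Revealing the ones in random order, and coupling successive conditional laws, is the device of Pemantle \& Peres \cite[Section 4.2]{PP}, who combine it with Azuma's inequality. What we add is that the same couplings define a walk as in Theorem~\ref{th:walk}. The coupling across one coordinate goes back to Feder \& Mihail \cite{FM}. It is also how the \textbf{SCP} enters \cite{HS}, where it is likewise combined with Jensen's inequality for a jointly convex function. Lemma~\ref{lm:ES} is the classical tensorization argument, run under a weaker hypothesis than independence.
\end{remark}

\begin{remark}[Related results]
For strongly log-concave measures, Cryan, Guo \& Mousa \cite{CGM} obtained the constant $\frac1k$ for the down-up walk, also by conditioning on ones. That hypothesis neither implies nor follows from the \textbf{SCP} \cite[Appendix A]{CGM}. Chen et al.\ \cite{CFJ} develop an additive local-to-global principle based on couplings of pinnings. Finally, a factorization of entropy over exchange edges, in the spirit of \eqref{edges} below, appears in the setting of matroids in recent work of Ercan \cite[Section 10]{Erc}.
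\end{remark}

\section{Proofs}
\subsection{A general martingale lemma}

All probability spaces are finite. We treat variance and entropy together, with the following notation.
\[
\begin{array}{l|c|c|c}
 & \varphi(u) & D(u,v) & \Psi(u,v)\\ \hline
\text{variance} & u^2 & (u-v)^2 & (u-v)^2\\
\text{entropy} & u\log u & u\log(u/v)-u+v & (u-v)(\log u-\log v)
\end{array}
\]
In both cases $D(u,v)=\varphi(u)-\varphi(v)-\varphi'(v)(u-v)$ is jointly convex on $(0,\infty)^2$, and $0\le D\le\Psi$. (For entropy, the convexity is the log-sum inequality, and $\Psi(u,v)=D(u,v)+D(v,u)$.) The variance or entropy of a positive random variable $U$ is $\cR(U):=\EE[\varphi(U)]-\varphi(\EE U)$, and we write $\cR_\nu(f)$ for $\cR(f(X))$ when $X$ has law $\nu$. If $U'$ is an independent copy of $U$, then
\begin{equation}\label{copy}
\cR(U)\ =\ \EE\big[D(U,\EE U)\big]\ \le\ \tfrac12\,\EE\big[\Psi(U,U')\big].
\end{equation}
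The last step is an identity for variance, and amounts to $\EE[\log U]\le\log\EE U$ for entropy.

\begin{lemma}[Efron--Stein along a filtration]\label{lm:ES}
Let $\cF_0\subseteq\dots\subseteq\cF_m$ be a filtration with $\cF_0$ trivial, and let $U>0$ be $\cF_m$-measurable. Let $V_1,\dots,V_m$ be positive random variables, not necessarily adapted, such that $\EE[V_t\mid\cF_t]$ is $\cF_{t-1}$-measurable for each $t$. Then
\[
\cR(U)\ \le\ \sum_{t=1}^m\EE\big[D(U,V_t)\big].
\]
\end{lemma}

\begin{proof}
Set $M_t:=\EE[U\mid\cF_t]$ and $N_t:=\EE[V_t\mid\cF_t]$. By Jensen's inequality and $D\ge0$,
\begin{align*}
\EE\big[D(U,V_t)\big]
&\ \ge\ \EE\big[D(M_t,N_t)\big]\ \ge\ \EE\big[D(M_t,N_t)-D(M_{t-1},N_t)\big]\\
&\ =\ \EE\big[\varphi(M_t)-\varphi(M_{t-1})\big]-\EE\big[\varphi'(N_t)(M_t-M_{t-1})\big].
\end{align*}
The last expectation vanishes because $N_t$ is $\cF_{t-1}$-measurable. Now sum over $t$.
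\end{proof}

When $U$ is a function of independent variables and $V_t$ does not depend on the $t$-th one, this is the Efron--Stein inequality, or its entropic counterpart due to Massart \cite[Theorems 3.1 and 6.6]{BLM}. See Chafa\"i \cite{Cha} for the role of joint convexity in such statements. The variables $V_t$ will come from the next lemma, which is our only use of the \textbf{SCP}.

\begin{lemma}[Hiding one coordinate]\label{lm:SCP}
Let $\nu$ be a pinning of a measure $\pi$ with the \textbf{SCP}, and let $i\in[n]$.
\begin{enumerate}
\item[(a)] If $\nu(x_i=1)>0$, then $\nu(\,\cdot\mid x_i=1)$ and $\nu$ admit a coupling $(X,Y)$ with $X\simeq Y$.
\item[(b)] A sample $X$ of $\nu$ can be coupled with a random set $A\ni X$ which is independent of $X_i$, and which is either $\{X\}$ or an edge in the support of $\nu$ whose endpoints differ at coordinate $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
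Write $\nu=\pi(\,\cdot\mid x_S=z)$ and $p:=\nu(x_i=1)$. If $p\in\{0,1\}$, take $Y=X$ and $A=\{X\}$. Otherwise $i\notin S$, and the \textbf{SCP} on $S\cup\{i\}$ provides a coupling $(Z^0,Z^1)$ of $\nu(\,\cdot\mid x_i=0)$ and $\nu(\,\cdot\mid x_i=1)$ such that $Z^0\triangleright Z^1$ outside coordinate $i$. Thus $Z^0\sim Z^1$. Let $B$ be an independent Bernoulli$(p)$ variable. Then $Z^B$ has law $\nu$, and its $i$-th coordinate is $B$. Take $(X,Y)=(Z^1,Z^B)$ for (a), and $(X,A)=(Z^B,\{Z^0,Z^1\})$ for (b).
\end{proof}

\subsection{Proof of Theorem \ref{th:walk}}

It suffices to find random vectors $X\simeq Y$, each with law $\pi$, such that for all $f>0$, and for both variance and entropy,
\begin{equation}\label{goal}
\cR_\pi(f)\ \le\ k\,\EE\big[\Psi(f(X),f(Y))\big].
\end{equation}
Indeed, the rates
\[
Q(x,y)\ :=\ \frac{\PP(X=x,Y=y)+\PP(X=y,Y=x)}{2\pi(x)}\qquad(x\ne y)
\]
then define a flip-swap walk, which is normalized because both marginals equal $\pi$. By \eqref{dirichlet}, the right-hand side of \eqref{goal} is $2k\,\cE(f,f)$ for variance and $2k\,\cE(f,\log f)$ for entropy.

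\paragraph{The homogeneous case.}
Sample $X$ from $\pi$, and let $I_1,\dots,I_k$ be the positions of its ones, listed in uniformly random order. Set $\cF_t:=\sigma(I_1,\dots,I_t)$, so that $X$ is $\cF_k$-measurable. Given $X$, each list of $t$ distinct ones of $X$ has the same probability $(k-t)!/k!$ of being $(I_1,\dots,I_t)$. Hence the law of $X$ given $\cF_t$ is the pinning
\[
\pi_t\ :=\ \pi(\,\cdot\mid x_{I_1}=\dots=x_{I_t}=1).
\]
For $1\le t\le k$ we have $\pi_t=\pi_{t-1}(\,\cdot\mid x_{I_t}=1)$. Conditionally on $\cF_t$, we may therefore use Lemma~\ref{lm:SCP}(a) to draw a vector $Y^t\simeq X$ whose law given $\cF_t$ is $\pi_{t-1}$. Its unconditional law is $\EE[\pi_{t-1}]=\pi$, and $\EE[f(Y^t)\mid\cF_t]=\EE_{\pi_{t-1}}[f]$ is $\cF_{t-1}$-measurable. Let $Y:=Y^T$, where $T$ is uniform on $[k]$ and independent of everything else. Lemma~\ref{lm:ES} gives
\begin{equation}\label{homog}
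\cR_\pi(f)\ \le\ \sum_{t=1}^k\EE\big[D(f(X),f(Y^t))\big]\ =\ k\,\EE\big[D(f(X),f(Y))\big].
\end{equation}
Since $D\le\Psi$, this proves \eqref{goal}.

\paragraph{The general case.}
Sample $X$ from $\pi$, and now set $\cF_t:=\sigma(X_1,\dots,X_t)$. For each $t\in[n]$, draw a set $A_t\ni X$ by applying Lemma~\ref{lm:SCP}(b), with $i=t$, to the law of $X$ given $\cF_{t-1}$. Conditionally on $\cF_{t-1}$, the set $A_t$ is independent of $X_t$, so its law given $\cF_t$ is $\cF_{t-1}$-measurable. By Lemma~\ref{lm:ES},
\begin{equation}\label{general}
\cR_\pi(f)\ \le\ \sum_{t=1}^n\EE\big[D(f(X),V_t)\big]\qquad\text{whenever each $V_t$ is a positive function of $A_t$.}
\end{equation}
Let $Y^t$ be a conditionally independent copy of $X$ given $A_t$. It has law $\pi$, and $Y^t\simeq X$ because both lie in $A_t$. Choosing $V_t=\EE[f(X)\mid A_t]$ and applying \eqref{copy} conditionally on $A_t$, we get
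\[
\cR_\pi(f)\ \le\ \frac12\sum_{t=1}^n\EE\big[\Psi(f(X),f(Y^t))\big].
\]
This is \eqref{goal} with $k=\frac n2$ and $Y:=Y^T$, where $T$ is independent and uniform on $[n]$. \qed

\subsection{Proof of Theorem \ref{th:any}}

For a non-empty set $e\subseteq\Omega$, write $\pi_e:=\pi(\,\cdot\mid e)$. We apply \eqref{general} again, this time with $V_t=\EE_{\pi_{A_t}}[f]$. If $A_t=\{X\}$, then $D(f(X),V_t)=0$. Otherwise $A_t$ is an edge through $X$, and $t$ is the first coordinate at which its endpoints differ. Each edge through $X$ thus occurs at most once among $A_1,\dots,A_n$. Letting $e$ range over edges, we obtain
\begin{equation}\label{edges}
\cR_\pi(f)\ \le\ \EE\Big[\sum_{e\ni X}D\big(f(X),\EE_{\pi_e}[f]\big)\Big]\ =\ \sum_e\pi(e)\,\cR_{\pi_e}(f).
\end{equation}
It only remains to look at a single edge. The second bound below also follows from the sharp two-point inequality \cite[Theorem A.2]{DSC}, but a direct proof is short.

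\begin{lemma}[Two-point estimates]\label{lm:two}
Let $U$ equal $a>0$ with probability $q\in(0,1)$, and $b>0$ with probability $p=1-q$. Then
\[
\cR(U)\ \le\ pq\,\Psi(a,b),\qquad\qquad \ent(U)\ \le\ \sqrt{pq}\,\big(\sqrt a-\sqrt b\big)^2.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{copy}. For the second, we may assume by scaling that $qa+pb=1$, so that $a=1-pu$ and $b=1+qu$ with $u\in(-\frac1q,\frac1p)$. The functions $g(u):=qa\log a+pb\log b=\ent(U)$ and $h(u):=(\sqrt a-\sqrt b)^2$ vanish at $u=0$, together with their first derivatives. Using $qa+pb=1$, we find
\[
g''(u)=\frac{pq}{ab},\qquad h''(u)=\frac1{2(ab)^{3/2}}.
\]
Hence $g''/h''=2pq\sqrt{ab}\le\sqrt{pq}\,(qa+pb)=\sqrt{pq}$, and integrating twice gives $g\le\sqrt{pq}\,h$.
\end{proof}

For an edge $e=\{x,y\}$, put $q=\pi_e(x)$ and $p=\pi_e(y)$. Reversibility reads $qQ(x,y)=pQ(y,x)$, so
\[
\pi(x)Q(x,y)\ =\ \pi(e)\,pq\,\big(Q(x,y)+Q(y,x)\big)\ =\ \pi(e)\sqrt{pq}\,\sqrt{Q(x,y)Q(y,x)}.
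\]
Lemma~\ref{lm:two} therefore yields
\begin{align*}
\pi(x)Q(x,y)\,\Psi(f(x),f(y))&\ \ge\ \big(Q(x,y)+Q(y,x)\big)\,\pi(e)\,\cR_{\pi_e}(f),\\
\pi(x)Q(x,y)\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2&\ \ge\ \sqrt{Q(x,y)Q(y,x)}\;\pi(e)\,\ent_{\pi_e}(f).
\end{align*}
Summed over all edges, the left-hand sides are at most the corresponding Dirichlet forms. The three claims now follow from \eqref{edges}. \qed

\subsection{Back to concentration}

The proofs are complete, and we close with a by-product. Let $\pi$ be $k$-homogeneous with the \textbf{SCP}, and let $f$ be $1$-Lipschitz for the Hamming distance. Pemantle \& Peres \cite{PP} showed that
\begin{equation}\label{PP}
\pi\big(f\ge\EE_\pi[f]+r\big)\ \le\ \exp\Big(-\frac{r^2}{8k}\Big)\qquad(r>0).
\end{equation}
In \cite{HS}, this is deduced from Theorem~\ref{th:walk} by the Herbst argument, with $32$ in place of $8$. Starting from \eqref{homog} instead, nothing is lost.

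For $\theta>0$, set $F:=e^{\theta f}$ and $W:=\theta(f(Y)-f(X))\in[-2\theta,2\theta]$. Let $\EE'$ denote expectation under the measure with density $F(X)/\EE_\pi[F]$. Since $Y$ has law $\pi$, we have $\EE'[e^W]=1$. Hoeffding's lemma \cite[Lemma 2.2]{BLM} states that $\log\EE'[e^W]\le\EE'[W]+\ell^2/8$ when $W$ lies in an interval of length $\ell$, so $\EE'[-W]\le2\theta^2$. By \eqref{homog},
\[
\frac{d}{d\theta}\,\frac{\log\EE_\pi[e^{\theta f}]}{\theta}
\ =\ \frac{\ent_\pi(F)}{\theta^2\,\EE_\pi[F]}
\ \le\ \frac{k\,\EE'[e^W-1-W]}{\theta^2}\ \le\ 2k.
\]
Integrating from $0$ gives $\log\EE_\pi[e^{\theta f}]\le\theta\,\EE_\pi[f]+2k\theta^2$, and Markov's inequality with $\theta=\frac r{4k}$ gives \eqref{PP}.

\end{document}
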